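# Extremal non-BPS multi-center solutions beyond the flat base

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct an $8n$-parameter family of asymptotically flat solutions of the $STU$ model describing $n$ extremal black holes in equilibrium. The horizons are analytic and have zero angular velocity. There are no ergoregions, struts, Misner strings or exterior closed timelike curves. The three-dimensional base is curved, so no duality relates these solutions to the BPS, almost-BPS or composite non-BPS ones. We also find a smooth near-horizon geometry that has a flat base and still lies outside these three systems.

## 1 Introduction

Supersymmetric black holes in four dimensions can be superposed with great freedom, subject only to algebraic conditions on their positions [1]. Part of this structure survives without supersymmetry, as the almost-BPS equations [2] and their multi-center solutions [3] first showed. Dall'Agata, Giusto and Ruef [4] computed the orbit of these solutions under the U-duality group of the $STU$ model. They proposed that it contains all extremal non-BPS multi-center solutions of under-rotating type.

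Bossard and Ruef [5] then found a further class, the composite non-BPS one. They showed that confining the fields of the three-dimensional sigma model to a nilpotent subgroup leads to just three systems: BPS, almost-BPS and composite non-BPS. These systems, developed in [6, 7], are the most general ones known to us. Recent work on multi-center rotating black holes [8] and on extremal monodromy matrices [9] also builds its under-rotating solutions on a flat base. The partially solvable systems of [10] have curved bases, but are built around non-extremal bolts.

This picture rests on two assumptions. Physically, an under-rotating horizon is ergo-free and has zero angular velocity [6]. The first assumption is that such horizons come with a flat base. It is adopted as a definition in [4], and it holds in the known examples [7]. The second assumption is that, on a flat base, regular horizons require nilpotent currents. We show that both assumptions discard solutions.

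**Main result.** *Fix $n\geq2$ and points $z_1<\dots<z_n$ on a line. The $STU$ model has a $(7n+1)$-parameter family of stationary axisymmetric solutions, with fixed asymptotic moduli and with the following properties.*

1. *They are asymptotically flat, and analytic on and outside $n$ degenerate horizons of non-zero area located at the $z_a$. In particular there are no struts or Misner strings.*
2. *The Killing vector $\partial_t$ generates every horizon. In the exterior it is timelike, and there are no closed timelike curves.*
3. *The three-dimensional base is not flat.*

Letting the positions vary gives $8n$ parameters, as many as for collinear BPS solutions. The solutions are exact, and their fields are given in closed form in terms of data obeying algebraic bubble equations. We prove existence and regularity when the horizons are small compared with their separations.

The mechanism is simple. The long-range force between two BPS black holes is a product of two factors. One vanishes when their central charges are aligned, and this gives the supersymmetric solutions. Our solutions grow out of the zeros of the other factor. Long-range forces between non-identical extremal black holes were studied in [11], and equilibrium conditions for vacuum multi-soliton metrics in [12].

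The generating technique is the dressing method [13, 14]. Rank-two solitons for $SO(4,4)$, with a determinant formula for the conformal factor, are due to Katsimpouri, Kleinschmidt and Virmani [15]. Double poles in extremal monodromy matrices were treated in [16, 9], and the matrices of section 2.2 are standard in rational interpolation [17]. What is new here is the extremal multi-center ansatz, its bubble equations, and the proof that they have regular solutions.

Section 2 fixes conventions, and section 3 gives the solutions and the bubble equations. Section 4 solves these equations, and section 5 establishes the three properties above. Section 6 treats two centers and the flat-base example. The conformal factor is computed in appendix A, and the extension through the horizons is given in appendix B.

## 2 The setup

### 2.1 The three-dimensional sigma model

We consider metrics
$$
ds^2=-e^{2U}(dt+\omega\,d\phi)^2+e^{-2U}ds_3^2,\qquad ds_3^2=\tau\,(d\rho^2+dz^2)+\rho^2d\phi^2 . \tag{2.1}
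$$
Stationary solutions of the $STU$ model are described by the $SO(4,4)/(SO(2,2)\times SO(2,2))$ sigma model [18]; explicit dictionaries are in [15, 19]. We use this standard reduction in the following form.

Split vectors of $\mathbb R^{4,4}$ into four blocks of size two, and set
$$
\eta=\mathrm{diag}(1,-1,-1,1),\quad J=\mathrm{diag}(1,1,-1,-1),\quad T=\tfrac1{\sqrt2}(1;0;1;0),\quad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Semicolons separate the blocks of an $8\times2$ matrix. A dagger is the transpose with the $\mathbb R^{4,4}$ indices moved by $\eta$, so that $T^\dagger T=0$ and $T^\dagger JT=1$. The eigenspaces $E_\pm$ of $J$ have signature $(2,2)$. Let $H$ equal $1$ on $T$, $-1$ on $JT$, and $0$ on their orthogonal complement.

The sigma-model field is
$$
\mathcal J=\mathcal VJ\mathcal V^{-1},\qquad \mathcal V=\mathcal N\,e^{UH}\mathcal S .
$$
Here $\mathcal S\in SL(2)\times SO(2,2)$ commutes with $H$ and contains the three complex scalars $\Phi^I$. The matrix $\mathcal N$ lies in the Heisenberg group that fixes $T$. It contains the eight electromagnetic potentials $\zeta$, of $H$-grade one, and the twist potential, of grade two. These sixteen fields are analytic coordinates on the domain $T^\dagger\mathcal JT>0$, and $e^{-4U}=\det T^\dagger\mathcal JT$.

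With $j=d\mathcal J\,\mathcal J$, the equations of motion are $\nabla\cdot j=0$ and $R_{mn}=\frac18\mathrm{Tr}\,j_mj_n$. In terms of $\xi=z+i\rho$ they amount to the existence of a real matrix $\mathcal W$ and a function $\tau$ with
$$
\partial_\xi\mathcal W=-i\rho\,j_\xi,\qquad \partial_\xi\log\tau=\tfrac{i\rho}4\,\mathrm{Tr}\,j_\xi^2 . \tag{2.2}
$$
For a suitable orientation, $\omega=(T^\dagger\mathcal WT)_{12}+\text{const}$. Half the jump of $\mathcal W$ along the axis across a center is the Noether charge of that center. In the absence of NUT charge, its components between $T$ and the complement of $T,JT$ are the electromagnetic charges.

The group $SO(4,4)$ contains the U-dualities and acts by conjugation. It therefore preserves $ds_3^2$ and the eigenvalues of $j$. In the three systems of [5], $j$ is nilpotent and $\tau=1$.

### 2.2 Rational orthogonal matrices

A *null frame* is an $8\times2$ matrix $\Pi_i$ of rank two with $\Pi_i^\dagger\Pi_i=0$. Given null frames, distinct nodes $x_i$ and numbers $k_i$, define the antisymmetric block matrix
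$$
L_{ij}=\frac{\Pi_i^\dagger\Pi_j}{x_i-x_j}\quad(i\ne j),\qquad L_{ii}=k_i\epsilon . \tag{2.3}
$$
Suppose that $L$ is invertible. Let $\Pi=(\Pi_1,\Pi_2,\dots)$, $V=\Pi L^{-1}$, $\mathbf x=\mathrm{diag}(x_i1_2)$ and $\varrho=(x-\mathbf x)^{-1}$, and set
$$
g(x)=1+V\varrho\,\Pi^\dagger . \tag{2.4}
$$
Using $\Pi^\dagger\Pi=L\varrho^{-1}-\varrho^{-1}L$, direct multiplication gives $gg^\dagger=1$. Moreover $V^\dagger V=\mathbf xL^{-1}-L^{-1}\mathbf x$. Thus $g^{-1}=1+\Pi\varrho V^\dagger$ has the same form as $g$, with $(\Pi,L)$ replaced by $(V,L^{-1})$.

The residue of $g$ at $x_i$ is $V_i\Pi_i^\dagger$, and $VL=\Pi$ implies
$$
g(x)\Pi_i\big|_{x_i}=k_iV_i\epsilon,\qquad g^{-1}(x)V_i\big|_{x_i}=\Pi_i(L^{-1})_{ii}. \tag{2.5}
$$
This determines the local form of $g$. Choose a null frame $\bar\Pi_i$ with $\Pi_i^\dagger\bar\Pi_i=1$. Let $b(y)$ be the orthogonal matrix that acts as
$$
\bar\Pi_i\mapsto y\,\bar\Pi_i,\qquad \Pi_i\mapsto y^{-1}\Pi_i-\kappa\,\bar\Pi_i\epsilon ,
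$$
and trivially on the complement. If $y$ is a local coordinate vanishing at $x_i$ and $k_i=\kappa\,y'(x_i)$, then (2.5) shows that $g\,b(y)$ has no pole at $x_i$. Being orthogonal, it is also invertible there.

## 3 The solutions

### 3.1 The fields

To each center $z_a$ we attach a real number $\kappa_a$ and a real null frame $\Pi_a=u_a+v_a$, with the columns of $u_a$ in $E_+$ and those of $v_a$ in $E_-$. Let $(r_a,\theta_a)$ be polar coordinates around $z_a$, and let $N_a=\cos\theta_a\,\sigma_3+\sin\theta_a\,\sigma_1$.

Define an antisymmetric $4n\times4n$ matrix $\mathcal K$ and a $16\times4n$ matrix $\mathcal U$ by
$$
\begin{aligned}
\mathcal K_{ab}&=\frac{1\otimes u_a^\dagger u_b+N_aN_b\otimes v_a^\dagger v_b}{z_a-z_b}\quad(a\neq b),\\
\mathcal K_{aa}&=\kappa_a\,1\otimes\epsilon-\frac{\rho}{r_a^2}\,\epsilon\otimes v_a^\dagger v_a,\qquad
\mathcal U_a=1\otimes u_a+N_a\otimes v_a .
\end{aligned}\tag{3.1}
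$$
Let $Z_{11},Z_{12},\dots$ be the $8\times8$ blocks of $Z=\mathcal U\mathcal K^{-1}\mathcal U^\dagger$. Assuming that $\mathcal K$ is invertible at infinity, the solution is
$$
\boxed{\;\mathcal J=\Big(1+\frac2\rho Z_{12}\Big)J,\qquad \mathcal W=2Z_{11},\qquad \tau=\frac{\mathrm{Pf}\,\mathcal K}{\mathrm{Pf}\,\mathcal K|_\infty}\;}\tag{3.2}
$$
wherever $\tau\ne0$.

### 3.2 The equations of motion

Introduce the spectral parameter $w(\mu)=z-\mu/2+\rho^2/2\mu$. The equation $w=z_a$ has the two roots $\mu_{a\pm}=z-z_a\pm r_a$. Let $\chi(\mu)$ be the matrix (2.4) built on these $2n$ nodes, with
$$
\Pi_{a+}=\Pi_a,\qquad \Pi_{a-}=J\Pi_a,\qquad k_{a\pm}=\kappa_a\,w'(\mu_{a\pm}).
$$

We first relate $\chi$ to (3.2). Put $n_{a+}=(\cos\frac{\theta_a}2,\sin\frac{\theta_a}2)^T$ and $n_{a-}=(-\sin\frac{\theta_a}2,\cos\frac{\theta_a}2)^T$, and let $c_i$ be the first entry of $n_i$. Then $n_i=c_i(1,\rho/\mu_i)^T$, and
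$$
w'(\mu_i)=-\frac1{2c_i^2},\qquad \frac1{\mu_i-\mu_j}=-\frac{n_i\cdot n_j}{2c_ic_j(z_a-z_b)}
$$
for nodes $i,j$ belonging to centers $a\ne b$. The rescaled matrix $\tilde L_{ij}=-2c_ic_jL_{ij}$ therefore has entries
$$
\tilde L_{ij}=n_i\cdot n_j\,\frac{\Pi_i^\dagger\Pi_j}{z_a-z_b},\qquad \tilde L_{ii}=\kappa_a\epsilon,\qquad \tilde L_{a+,a-}=-\frac{\rho}{r_a^2}v_a^\dagger v_a. \tag{3.3}
$$
Rotate each pair of nodes by the matrix $(n_{a+},n_{a-})$. Since $n_+n_+^T-n_-n_-^T=N$ and $n_+n_-^T-n_-n_+^T=\epsilon$, this turns $\tilde L$ into $\mathcal K$. Hence
$$
\mathcal J=\chi(0)J,\qquad \chi=1-\frac{\mathcal W}\mu+O(\mu^{-2}),\qquad \mathrm{Pf}\,\mathcal K=\frac{\mathrm{Pf}\,L}{\prod_iw'(\mu_i)} . \tag{3.4}
$$

By section 2.2, there is a matrix $b_a$ depending only on $w$ such that $\chi b_a$ is regular and invertible at $\mu_{a+}$, and $\chi Jb_a$ is regular and invertible at $\mu_{a-}$. This has two consequences.

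First, $\mu\to-\rho^2/\mu$ preserves $w$ and exchanges $\mu_{a\pm}$. So $\chi(-\rho^2/\mu)J\chi(\mu)^{-1}$ has no poles and is independent of $\mu$. Its values at $\infty$ and $0$ are $\mathcal J$ and $\mathcal J^{-1}$, whence $\mathcal J^2=1$. Since $\mathcal J\to J$ at infinity, $\mathcal J$ is conjugate to $J$ throughout the component of $\{\tau\ne0\}$ that reaches infinity.

Second, the operator $D=\partial_\xi+\frac{\mu}{\mu+i\rho}\partial_\mu$ annihilates $w$, so $(D\chi)\chi^{-1}$ is regular at the nodes. It has at most a simple pole at $\mu=-i\rho$, vanishes at infinity, and equals $j_\xi$ at $\mu=0$. Therefore
$$
(D\chi)\chi^{-1}=\frac{i\rho}{\mu+i\rho}\,j_\xi . \tag{3.5}
$$
The $1/\mu$ term at infinity is the first equation in (2.2). The second follows from the residue at $\mu=-i\rho$, as shown in appendix A.

### 3.3 The axis and the bubble equations

The reflection $\rho\to-\rho$ conjugates $\mathcal K$ and $Z$ by $\sigma_3\otimes1$. Thus $Z_{11}$ and $\tau$ are even in $\rho$, while $Z_{12}$ is odd. The fields (3.2) are therefore analytic on the axis, away from the centers, wherever $\tau\neq0$.

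Let $I_k$ be the segment $z_k<z<z_{k+1}$, for $k=0,\dots,n$, with $z_0=-\infty$ and $z_{n+1}=\infty$. Put $s_a=1$ for $a\le k$ and $s_a=-1$ for $a>k$. Let $L_k$ and $g_k$ be the matrices (2.3) and (2.4) with nodes $z_a$, frames $\Pi^{(k)}_a=u_a+s_av_a$ and diagonal blocks $\kappa_a\epsilon$. Note that $L_0=L_n$. On $I_k$ we have
$$
\tau=\frac{\det L_k}{\det L_n},\qquad \mathcal W=2\,\Pi^{(k)}L_k^{-1}\Pi^{(k)\dagger},\qquad \mathcal J=g_k(z)\,J\,g_k(z)^{-1}. \tag{3.6}
$$

To see this, expand $N_a=s_a(\sigma_3+\rho\,\sigma_1/(z-z_a))+O(\rho^2)$ and absorb $s_a$ into $v_a$. Then
$$
\mathcal K=1\otimes L_k-\rho\,\epsilon\otimes\varrho\,v^\dagger v\,\varrho+O(\rho^2).
$$
Order zero gives the first two formulas. Order one, with $2v=(1-J)\Pi^{(k)}$, gives $\mathcal J=1+g_k(J-1)g_k^\dagger$, which is the third.

We impose three sets of bubble equations:
$$
\det L_k=\det L_n\qquad(k=1,\dots,n-1), \tag{3.7}
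$$
$$
\big(T^\dagger\Pi^{(k)}L_k^{-1}\Pi^{(k)\dagger}T\big)_{12}\ \text{ is the same for }k=0,\dots,n, \tag{3.8}
$$
$$
(L_a^{-1})_{aa}=0\qquad(a=1,\dots,n). \tag{3.9}
$$
The first set gives $\tau=1$ on the axis and removes the struts. The second lets us set $\omega=0$ on the whole axis and removes the Misner strings. The third will make each center a non-rotating horizon.

## 4 Solving the bubble equations

### 4.1 Expanding around flat space

If all the $v_a$ vanish, (3.2) is flat space. We solve (3.7)–(3.9) near such a point. Choose angles $\alpha_a$ and real $2\times2$ matrices $p_a,q_a$, and define
$$
V_a=(1;e^{\alpha_a\epsilon};0;0),\qquad \gamma_a=(0;0;p_a;q_a),\qquad \hat A_{ab}=\frac{V_a^\dagger V_b}{z_a-z_b},\qquad \hat A_{aa}=0 .
$$
Fix $\ell>2\max|z_a|$ and put $x_a=z_a/\ell$. We work near $\tan(\alpha_a/2)=x_a$. At that point, identifying $\epsilon$ with $i$,
$$
\hat A_{ab}=\frac{2i}{\ell}\,\frac{E_{ab}}{(1+ix_a)(1-ix_b)}, \tag{4.1}
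$$
where $E$ has zeros on the diagonal and ones elsewhere. Its eigenvalues are $n-1$ and $-1$, so $\hat A$ is invertible for $n\ge2$.

Set $A=\hat A^{-1}$ and $u^0=VA$. By section 2.2, $u_a^{0\dagger}u^0_a=0$, and $A$ is the matrix (2.3) of the $u_a^0$, with some diagonal blocks $\kappa_a^0\epsilon$. Each $u^0_a$ has rank two, because its first two blocks add up to $-i\ell(1+ix_a)/(n-1)\ne0$. These properties persist for nearby $\alpha_a$ and $z_a$.

Choose null frames $\bar u_a$ in $E_+$, analytic in the parameters, with $u_a^{0\dagger}\bar u_a=1$. For small $\delta>0$ we take
$$
v_a=\delta\,\gamma_a,\qquad u_a=u_a^0-\tfrac12\delta^2\,\bar u_a\,\gamma_a^\dagger\gamma_a . \tag{4.2}
$$
Then $\Pi_a$ is exactly null, and all the equations are analytic in $\delta$.

The leading-order Noether charge of center $a$ will be $\delta Q_a$, where
$$
Q_a=2(V_a\gamma_a^\dagger-\gamma_aV_a^\dagger),\qquad Q_a^2=-4V_a\gamma_a^\dagger\gamma_aV_a^\dagger,\qquad Q_a^3=0 .
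$$
One computes
$$
T^\dagger Q_aT=p_a-p_a^T,\qquad T^\dagger e^{yQ_a}JT=(1+yp_a)^T(1+yp_a)-y^2q_a^Tq_a . \tag{4.3}
$$
Suppose that $p_a$ is symmetric and positive, with $p_a^2>q_a^Tq_a$. Then $e^{\delta Q_a/r}J$ is a spherical extremal black hole with charges proportional to $\delta(e^{\alpha_a\epsilon}p_a,q_a)$. Its quartic invariant is proportional to $\det(p_a^2-q_a^Tq_a)$ and is positive. For a suitable labelling of the fields it is BPS, and $\alpha_a$ is the phase of its central charge.

### 4.2 Rotation and NUT charges

At $\delta=0$, equation (3.9) holds for $\kappa=\kappa^0$, since $\hat A_{aa}=0$. Its Jacobian is given by
$$
\frac{\partial(L_a^{-1})_{aa}}{\partial\kappa_b}=-\hat A_{ab}\,\epsilon\,\hat A_{ba}=\frac{4E_{ab}}{\ell^2(1+x_a^2)(1+x_b^2)}\,\epsilon ,
$$
and is invertible. The analytic implicit function theorem thus solves (3.9) with $\kappa=\kappa^0+O(\delta^2)$. In particular $L_k=A+O(\delta^2)$.

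On $I_k$, equation (3.6) now gives $\mathcal W=\text{const}+\delta\sum_as_aQ_a+O(\delta^2)$. By (4.3), equation (3.8) divided by $\delta$ reads $p_a-p_a^T=O(\delta)$. A second use of the implicit function theorem solves it for the antisymmetric parts of the $p_a$.

The remaining $8n$ parameters are the $\alpha_a$, the symmetric parts of the $p_a$, and the $q_a$. By polar decomposition, the charges $\delta(e^{\alpha_a\epsilon}p_a,q_a)+O(\delta^2)$ are equally good local coordinates. Different parameters therefore give different solutions.

### 4.3 Balance of forces

The matrix $L_k$ depends on $k$ only through the terms $\delta^2s_as_b\gamma_a^\dagger\gamma_b/(z_a-z_b)$. Expanding the logarithm of its determinant,
$$
\log\frac{\det L_k}{\det L_n}=-4\delta^2F_k+O(\delta^3),\qquad F_k=\sum_{a\le k<b}\frac{f_{ab}}{(z_a-z_b)^2},
$$
where
$$
f_{ab}=-\mathrm{Tr}\,(V_b^\dagger V_a\,\gamma_a^\dagger\gamma_b)=2\sin\frac{\alpha_a-\alpha_b}2\;\langle\tilde\gamma_a,\tilde\gamma_b\rangle . \tag{4.4}
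$$
Here $\tilde\gamma_a=\gamma_ae^{-\alpha_a\epsilon/2}$ with $p_a$ symmetric, and $\langle\gamma,\gamma'\rangle=\mathrm{Tr}(\epsilon\gamma^\dagger\gamma')$ is a symplectic form on $\mathbb R^8$. Equation (4.4) is the factorization announced in the introduction. Again by polar decomposition, the $\tilde\gamma_a$ are local coordinates on the parameter space.

Consider the point
$$
\tan\frac{\alpha_a}2=x_a,\qquad q_a=0,\qquad p_a=\begin{pmatrix}3-2x_a^2&5x_a\\5x_a&1+6x_a^2\end{pmatrix}. \tag{4.5}
$$
We have $\det p_a=3(1-4x_a^2)(1+x_a^2)$, so $p_a>0$ because $|x_a|<\frac12$. The non-zero block of $\tilde\gamma_a$ is
$$
\tilde p_a=\sqrt{1+x_a^2}\begin{pmatrix}3&2x_a\\6x_a&1\end{pmatrix}.
$$
Every product $\tilde p_a^T\tilde p_b$ is symmetric. Hence all the $\langle\tilde\gamma_a,\tilde\gamma_b\rangle$, and so all the $F_k$, vanish at (4.5), although the $\alpha_a$ are distinct.

It remains to show that the $dF_k$ are independent there. Suppose that $\sum_kt_k\,dF_k=0$, and put
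$$
\lambda_a=\sum_{k<a}t_k,\qquad c_{ab}=\frac{\big|\sin\frac12(\alpha_a-\alpha_b)\big|}{(z_a-z_b)^2}>0 .
$$
The $\alpha_a$ increase with $a$, so varying $\tilde\gamma_a$ gives
$$
\sum_{b\ne a}(\lambda_a-\lambda_b)\,c_{ab}\,\tilde\gamma_b=0 .
$$
Choose $a$ with $\lambda_a$ maximal, and take the trace of the $\tilde p$ block. All terms are non-negative and $\mathrm{Tr}\,\tilde p_b>0$. Hence all the $\lambda_b$ are equal, and $t_k=0$.

A third use of the implicit function theorem now solves (3.7), divided by $\delta^2$. For each small $\delta$ we obtain an analytic manifold of exact solutions near (4.5), of dimension $8n-(n-1)=7n+1$.

## 5 Physical properties

All estimates below are uniform for parameters near (4.5). Surround the centers by disjoint balls whose radii do not depend on $\delta$.

### 5.1 Away from the centers

Outside the balls, $\mathcal K=1\otimes A+O(\delta^2)$. It is analytic there, also at infinity as a function of the inverse radius and the polar angle. Hence $\tau=1+O(\delta^2)$ and $\mathcal J=J+O(\delta)$. Since $\omega$ vanishes on the axis and its derivatives are $O(\delta)$, we also have $\omega/\rho=O(\delta)$.

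At infinity $\mathcal J\to J$, $\tau\to1$ and $\mathcal K\to1\otimes L_n$. So $\omega$ tends to an affine function of $\cos\theta$. This function vanishes at both poles and is therefore zero. The solution is asymptotically flat, with no NUT charge.

### 5.2 Near a center

In the ball around $z_a$ write $(r,\theta)=(r_a,\theta_a)$. Separate the singular part of $\mathcal K$:
$$
\mathcal K=\mathcal K_0+P\mathcal DP^T,\qquad \mathcal D=-\frac{\delta^2\sin\theta}r\,\epsilon\otimes\gamma_a^\dagger\gamma_a ,
$$
where $P$ is the inclusion of the $a$-th block. The matrix $\mathcal K_0=1\otimes A+O(\delta^2)$ is analytic in $(r,\theta)$ up to $r=0$.

The key point is that $\mathcal Y=P^T\mathcal K_0^{-1}P$ vanishes at $r=0$. Indeed, by (3.9) the block column $B=1\otimes(L_a^{-1})_{\cdot\,a}$ has zero $a$-th block. At $r=0$, the matrices $\mathcal K_0$ and $1\otimes L_a$ agree outside the $a$-th block row and column. So $\mathcal K_0B=PC$ for some $4\times4$ matrix $C$, which is invertible because $B$ has rank four. Then $\mathcal Y=P^TBC^{-1}=0$.

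It follows that $\mathcal Y\mathcal D$ is analytic and of order $\delta^2$. We now use
$$
\det\mathcal K=\det\mathcal K_0\,\det(1+\mathcal Y\mathcal D),\qquad
\mathcal K^{-1}=\mathcal K_0^{-1}-\mathcal K_0^{-1}P\mathcal D(1+\mathcal Y\mathcal D)^{-1}P^T\mathcal K_0^{-1}.
$$
The first identity shows that $\tau=1+O(\delta^2)$ is analytic. The second gives
$$
Z=\text{const}+\frac\delta2\sum_bN_b\otimes Q_b+O(\delta^2)+\frac{\delta^2\sin\theta}{4r}\big(\epsilon\otimes Q_a^2+O(\delta)\big). \tag{5.1}
$$
The constant is proportional to $1$ in the first tensor factor. The error terms are analytic in $(r,\theta)$ and have the parities of section 3.3. Thus $r^2\mathcal J$ and $r\mathcal W$ are analytic, and
$$
\mathcal J=e^{\delta Q_a/r}J+O\big(\delta\,(1+\delta/r)^2\big).
$$
By (4.3), $T^\dagger\mathcal JT\ge c\,(1+\delta/r)^2$ for some $c>0$ independent of $\delta$.

Finally, $\omega$ vanishes on the axis and $T^\dagger Q_bT=O(\delta)$. Equation (5.1) then gives $|\omega|/\rho=O(\delta^2/r+\delta^3/r^2)$, so that
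$$
e^{2U}|\omega|/\rho=O(\delta). \tag{5.2}
$$

For small $\delta$ we conclude that $\tau>0$ and $T^\dagger\mathcal JT>0$ in the whole exterior. The fields are analytic there, and $\partial_t$ is timelike. Also $g^{tt}=-e^{-2U}+e^{2U}\omega^2/\rho^2<0$, so $t$ is a time function and there are no closed timelike curves. We have verified the hypotheses of appendix B, which extends the solution analytically through each center. This proves properties 1 and 2.

### 5.3 The base is curved

A flat base would imply $\tau\equiv1$ by (2.2). The function $\tau$ is algebraic, so this identity would survive analytic continuation to independent $\xi,\bar\xi$, with $r_a^2=(\xi-z_a)(\bar\xi-z_a)$.

Take $\xi-z_1=\bar\xi-z_2=s^2$ and let $s\to0$. Then $\rho$ has a non-zero limit and $r_1,r_2\sim s$. The vectors $n_{1\pm},n_{2\pm}$ are $O(s^{-1/2})$, and the other $n_i$ stay finite.

In (3.3), multiply the rows and columns of centers 1 and 2 by $s$. Their entries with any other center, and with each other, tend to zero. Their diagonal blocks tend to non-zero multiples of $\epsilon\otimes v_a^\dagger v_a$. Hence
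$$
s^8\,\mathrm{Pf}\,\mathcal K\longrightarrow c'\,\det(v_1^\dagger v_1)\,\det(v_2^\dagger v_2)\;\mathrm{Pf}\,\mathcal K',\qquad c'\ne0 ,
$$
where $\mathcal K'$ is $\mathcal K$ with centers 1 and 2 deleted.

The two determinants are non-zero near (4.5). Also $\mathcal K'=1\otimes A'+O(\delta^2)$, where $A'$ is $A$ with the same centers deleted. The complementary block of $A^{-1}$ is $\left(\begin{smallmatrix}0&\hat A_{12}\\ \hat A_{21}&0\end{smallmatrix}\right)$, which is invertible. By Jacobi's identity for complementary minors, $A'$ is invertible too.

So $\tau$ is unbounded under continuation, and cannot be constant. This proves property 3 for every member of the family.

The base is invariant under $SO(4,4)$. The solutions are therefore not dual to any solution of [1–7]. They are not supersymmetric either, since solutions whose Killing spinors square to a timelike vector have a flat base [20].

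## 6 Interesting subcases

### 6.1 Two centers

For $n=2$, equation (3.9) sets $\kappa_1=\kappa_2=0$. Normalize the frames so that $\Pi_1^\dagger\Pi_2=1$, and write
$$
Y=\Pi_1^\dagger J\Pi_2,\qquad G_a=\Pi_a^\dagger J\Pi_a,\qquad \vartheta=\tfrac12(\theta_1-\theta_2),\qquad d=z_2-z_1 .
$$
The balance condition (3.7) is simply $\det Y=\pm1$.

Replace $\epsilon$ by $i$ in the $\pm$ index of (3.3). Then $\tilde L$ becomes the complex matrix
$$
\begin{pmatrix}i\rho\,G_1/2r_1^2&-C/d\\ C^*/d&i\rho\,G_2/2r_2^2\end{pmatrix},\qquad C=\cos\vartheta+i\sin\vartheta\,Y ,
$$
where the star is the Hermitian conjugate. The Pfaffian of $\tilde L$ is, up to sign, the determinant of this matrix. Suppose that $G_2$ is invertible. Using $|\sin2\vartheta|=\rho d/r_1r_2$, a Schur complement gives
$$
\tau=\det G_2\,\det\mathcal H,\qquad \mathcal H=CG_2^{-1}C^*-\tfrac14\sin^22\vartheta\;G_1 . \tag{6.1}
$$
The upper-left block of the inverse matrix is $i\rho d^2\,\mathcal H^{-1}/2r_2^2$.

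Thus $\tau$ is a quartic polynomial in $\sin^2\vartheta$, with leading coefficient $\det G_1\det G_2$. A flat base requires one of the two centers to degenerate.

### 6.2 A flat-base horizon outside the nilpotent systems

Take
$$
Y=\epsilon,\qquad G_2=1,\qquad G_1=\mathrm{diag}(0,-4).
$$
Such frames exist. The Gram matrices of $(u_1,u_2)$ and $(v_1,v_2)$ are
$$
\frac12\begin{pmatrix}\pm G_1&1\pm Y\\1\pm Y^T&\pm G_2\end{pmatrix},
$$
with Schur complements $\pm\frac12(G_1-2)$. Both have signature $(2,2)$, so they are realized by bases of $E_+$ and $E_-$. We choose these bases generically, so that $T^\dagger\Pi_1$ is invertible. Now
$$
\mathcal H=\begin{pmatrix}1&i\sin2\vartheta\\-i\sin2\vartheta&1+\sin^22\vartheta\end{pmatrix}>0,\qquad \tau\equiv1 .
$$
The base is exactly flat.

On $I_2$, formula (2.4) gives $g_2=\big(\frac{z-z_1}{z-z_2}\big)^h$ with $h=\Pi_1\Pi_2^\dagger-\Pi_2\Pi_1^\dagger$. So $j_z$ is conjugate to $\partial_z\log\frac{z-z_1}{z-z_2}$ times
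$$
h-JhJ=2\,(u_1v_2^\dagger+v_1u_2^\dagger-u_2v_1^\dagger-v_2u_1^\dagger).
$$
This matrix is invertible, because the $u$'s and the $v$'s are bases. In particular the current is not nilpotent.

Let $(r,\theta)$ be centered on $z_2$. Multiplying the rows and columns of center 1 by $r^{-1/2}$, and those of center 2 by $r^{1/2}$, makes $\mathcal K$ analytic without changing its constant Pfaffian. Hence $r^2\mathcal J$ and $r\mathcal W$ are analytic. Their leading terms come from the upper-left block found above:
$$
T^\dagger\Big(\mathcal J-\frac i\rho\mathcal W\Big)T\simeq\frac{d^2}{r^2}\,(T^\dagger\Pi_1)\,\mathcal H^{-1}\,(T^\dagger\Pi_1)^T .
$$
With $c=d^2|\det T^\dagger\Pi_1|$, this gives $e^{-4U}\simeq c^2(1+\sin^2\theta)/r^4$ and $\omega\simeq\pm c\sin^2\theta/r$.

The first part of appendix B applies. In the gauge used there, $\lambda^{-H}\mathcal J(\lambda r,\theta)\lambda^{H}$ converges analytically as $\lambda\to0$. The limit is again a solution, and after rescaling $t$ its metric is
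$$
ds^2=c\Big[\Gamma\Big(-r^2dt^2+\frac{dr^2}{r^2}+d\theta^2\Big)+\frac{\sin^2\theta}{\Gamma}(d\phi\mp r\,dt)^2\Big],\qquad \Gamma=\sqrt{1+\sin^2\theta}.
$$
By the second part of appendix B, all its fields extend analytically through the horizon.

The eigenvalues of $r\,j_z$ on the axis are those of $\pm(h-JhJ)$, none of which vanishes. The metric coincides with a familiar under-rotating one, but the full solution is not the near-horizon limit of any BPS, almost-BPS or composite non-BPS solution. Horizon regularity therefore does not force nilpotency, even on a flat base.

## 7 Conclusion

The U-duality orbit of [4], even when completed by the composite system of [5], does not contain all extremal multi-center solutions with ergo-free, non-rotating horizons. It misses a regular family, for every number of centers, with as many parameters as the collinear BPS family. The flat-base example shows that nilpotency is a restriction even within the narrower definition of under-rotation used in [4].

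We have proved regularity only for collinear, well-separated constituents of positive quartic invariant, although (3.2) solves the equations for arbitrary data. We have not studied stability. The smooth example of section 6.2 is not asymptotically flat. Whether the three nilpotent systems exhaust the regular solutions that are both asymptotically flat and built on a flat base remains open.

## Appendix A. The conformal factor

Let $L$ be the matrix built on the nodes $\mu_i$, and let $\mathsf p=\mathrm{diag}(\mathsf p_i1_2)$ with $\mathsf p_i=(\mu_i+i\rho)^{-1}$. From (2.4),
$$
(\partial_\mu\chi)\chi^{-1}=-\Pi L^{-1}\varrho L\varrho L^{-1}\Pi^\dagger .
$$
The residue of (3.5) at $\mu=-i\rho$ therefore gives $j_\xi=\Pi L^{-1}\mathsf pL\mathsf pL^{-1}\Pi^\dagger$. Using $\Pi^\dagger\Pi=\mathsf p^{-1}L-L\mathsf p^{-1}$,
$$
\mathrm{Tr}\,j_\xi^2=\mathrm{Tr}\,(L\mathsf pL^{-1}-\mathsf p)^2=2\,\mathrm{Tr}\,\mathsf p^2-2\,\mathrm{Tr}\,(\mathsf pL\mathsf pL^{-1}).
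$$

On the other hand $\partial_\xi\mu_i=1-i\rho\,\mathsf p_i$, so $\partial_\xi\log(\mu_i-\mu_j)=i\rho\,\mathsf p_i\mathsf p_j$. Differentiating $Dw=0$ with respect to $\mu$ gives $\partial_\xi\log w'(\mu_i)=-i\rho\,\mathsf p_i^2$. Together these say that $\partial_\xi L=-i\rho\,\mathsf pL\mathsf p$. By (3.4),
$$
\partial_\xi\log\mathrm{Pf}\,\mathcal K=\frac{i\rho}2\Big(\mathrm{Tr}\,\mathsf p^2-\mathrm{Tr}\,(\mathsf pL\mathsf pL^{-1})\Big)=\frac{i\rho}4\,\mathrm{Tr}\,j_\xi^2 ,
$$
which is the second equation in (2.2).

## Appendix B. Extension through the horizon

### B.1 The fields near the horizon

Let $(r,\theta)$ be centered on $z_a$. Assume that (3.9) holds at this center, that $r^2\mathcal J$, $r\mathcal W$ and $\tau$ are analytic up to $r=0$, and that $\tau>0$ and $r^2T^\dagger\mathcal JT>0$ there. By parity, these functions are analytic on the sphere.

On $I_a$ we have $\mathcal J=g_aJg_a^{-1}$. Write $V=\Pi^{(a)}L_a^{-1}$. The double pole of $\mathcal J$ is $V_a(\Pi_a^\dagger J\Pi_a)V_a^\dagger/r^2$, so $T^\dagger V_a$ is invertible. A constant element of the Heisenberg group, which is a gauge transformation, then maps the null plane of $V_a$ to that of $JT$. We work in this gauge.

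The residue of $g_a^{-1}$ is $\Pi_aV_a^\dagger$. By (2.5) and (3.9), $g_a^{-1}V_a=O(r)$. Hence $g_a^{-1}r^H$ is regular and invertible at $r=0$, and
$$
\hat{\mathcal J}=r^{-H}\mathcal Jr^{H}
$$
is bounded on the axis $\theta=0$.

This extends to all $\theta$. The field equation $\Delta\mathcal J=-(\nabla\mathcal J\cdot\nabla\mathcal J)\,\mathcal J$ determines the expansion of $\mathcal J$ in $\rho^2$ recursively from its axis value $\mathcal J_0$. By scale invariance, each Taylor coefficient of $\mathcal J$ in $\theta$ is a sum of products of factors $(r\partial_r)^l\mathcal J_0$. Each such factor is bounded after conjugation by $r^{-H}$.

Now $\hat{\mathcal J}$ has at most a pole in $r$, with coefficients analytic in $\theta$. The polar coefficients vanish to all orders at $\theta=0$, and so vanish identically. Thus $\hat{\mathcal J}$ is analytic, with $T^\dagger\hat{\mathcal J}T>0$. By section 2.1, the quantities $f=e^{2U}/r^2>0$, $\Phi^I$ and $\zeta/r$ are analytic.

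### B.2 Regular coordinates

Assume in addition that $\tau=1$ and $\omega=0$ on the axis, and that $e^{2U}|\omega|/\rho$ is bounded by a constant less than one. Then $\omega=\hat\omega\sin^2\theta/r$ with $\hat\omega$ analytic, and
$$
ds^2=\Gamma\Big[-r^2dt^2+\beta^2\Big(\frac{dr^2}{r^2}+d\theta^2\Big)\Big]+\frac{\sin^2\theta}\Gamma\,(d\phi-\nu r\,dt)^2 . \tag{B.1}
$$
The functions
$$
\Gamma=\frac f{1-f^2\hat\omega^2\sin^2\theta},\qquad \beta^2=\frac\tau{f\Gamma},\qquad \nu=f\hat\omega\Gamma
$$
are analytic, and $\Gamma,\beta>0$. At the poles $\Gamma\beta=1$, so there is no conical singularity.

In the static orthonormal frame, the electric fields are proportional to $\tau^{-1/2}\partial_r\zeta$ and $\tau^{-1/2}\partial_\theta\zeta/r$. The magnetic fields follow from them by twisted self-duality. All these components are analytic.

The orthonormal frame $e^0,\dots,e^3$ of (B.1) is reached by a boost of velocity $f\hat\omega\sin\theta$. So the non-zero components $F_{01},F_{23},F_{02},F_{13}$ in that frame are analytic too, and the last two are odd in $\theta$.

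We now use one Einstein equation, in the spirit of [21]. Reducing (B.1) on $\partial_\phi$ gives the three-metric $-\rho^2dt^2+\beta^2\sin^2\theta\,(dr^2/r^2+d\theta^2)$. Evaluating its Ricci tensor on the radial null direction, and using the Kaluza–Klein formula, gives
$$
(r^2\partial_r^2+\Delta_{S^2})\log\beta=-\frac12(r\partial_r\log\Gamma)^2-\frac{\sin^2\theta}{2\Gamma^2}(\partial_\theta\nu)^2-\Gamma\beta^2(R_{00}+R_{11}). \tag{B.2}
$$
By Einstein's equations, $R_{00}+R_{11}$ is a positive-definite quadratic form in $r\partial_r\Phi^I$, $F_{02}$ and $F_{13}$.

Integrate (B.2) over the sphere at $r=0$. The left side integrates to zero, so every square on the right vanishes there. Hence $\nu=\nu_0+O(r)$ with $\nu_0$ constant, and $F_{02},F_{13}=O(r)$.

The right side of (B.2) is then $O(r^2)$. The first two Taylor coefficients of $\log\beta$ in $r$ are therefore harmonic on the sphere, and so constant. Thus $\beta=\beta_0+\beta_1r+O(r^2)$ with constant $\beta_0>0$ and $\beta_1$. Define
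$$
dt=dv-(\beta_0+\beta_1r)\frac{dr}{r^2},\qquad d\phi=d\psi-\nu_0\beta_0\frac{dr}r .
$$
In these coordinates $d\phi-\nu r\,dt$ is regular, and
$$
-r^2dt^2+\beta^2\frac{dr^2}{r^2}=-r^2dv^2+2(\beta_0+\beta_1r)\,dv\,dr+\frac{\beta^2-(\beta_0+\beta_1r)^2}{r^2}\,dr^2 .
$$
The metric is thus analytic and non-degenerate at $r=0$. The forms $e^0\wedge e^1$, $re^0$ and $re^1$ are regular, so the field strengths are analytic as well. The surface $r=0$ is a degenerate Killing horizon of $\partial_v=\partial_t$, with area $4\pi\beta_0$.
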